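\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Exact rates of convergence to self-similarity for diffusion
equations with radial limits at infinity}
\author{Claude}
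\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast localized solutions of $\partial_tu=\div(A\nabla u)$
in $\R^n$, $n\ge2$, become self-similar when $A$ approaches at infinity a
matrix $A_\infty$ that is homogeneous of degree zero. The rate is expressed
in terms of the homogeneous solutions of the limiting elliptic equation. It
is exact, logarithmic factors included: we prove matching lower bounds for
every $A_\infty$. This sharpens a theorem of Gallay, Joly and Raugel and
extends it to measurable coefficients. We also compute the spectrum of the
limiting operator in self-similar variables, prove a conjecture of these
authors on the Green function, and treat semilinear equations, with large
data in the absorbing case. The proofs combine duality with the compactness
of parabolic dilations on the space of local solutions.
\end{abstract}

\section{Introduction}\label{sec1}

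This paper is concerned with the long-time behavior of localized solutions of
\begin{equation}\label{eq}
 \partial_tu=\div\bigl(A(x)\nabla u\bigr)+N(u),\qquad x\in\R^n,\quad t>0,
\end{equation}
where $n\ge2$ and the diffusion matrix $A$ is close at infinity to a scale
invariant matrix $A_\infty$. Both matrices are real, symmetric and measurable.
We suppose that, for some positive constants $\lambda_1,\lambda_2,M,\nu$,
\begin{gather}
 \lambda_1I\le A(x)\le\lambda_2I,\qquad
 \lambda_1I\le A_\infty(x)\le\lambda_2I,\qquad
 A_\infty(rx)=A_\infty(x)\quad(r>0),\label{ell}\\
 \|A(x)-A_\infty(x)\|\le M(1+|x|)^{-\nu}.\label{rate}
\end{gather}
The case $A_\infty=I$ was studied by Duro and Zuazua \cite{DZ}, and the
one-dimensional problem by Gallay and Raugel \cite{GR}. Nonconstant limits in
higher dimensions were considered by Gallay, Joly and Raugel \cite{GJR}, whose
framework we adopt. In the variables $y=x/\sqrt{1+t}$ and $\tau=\log(1+t)$, the
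function $v(y,\tau)=(1+t)^{n/2}u(x,t)$ solves
\begin{equation}\label{veq}
 \partial_\tau v=\div\bigl(A(ye^{\tau/2})\nabla v\bigr)+\tfrac12\,y\cdot\nabla v
 +\tfrac n2\,v+\cN(\tau,v),\qquad
 \cN(\tau,v)=e^{(1+\frac n2)\tau}N(e^{-n\tau/2}v),
\end{equation}
with $v(0)=v_0=u(0)$. Let $\Gamma(x,y,t)$ be the heat kernel of
$H=-\div(A_\infty\nabla\,\cdot\,)$. The profile $\phi=\Gamma(\cdot,0,1)$ has
unit integral and lies in the kernel of the limiting operator
$L=-H+\frac12y\cdot\nabla+\frac n2$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$
and work in the space $L^2(m)$ with norm $\|\langle y\rangle^mv\|_{L^2}$, where
\[
 a:=m-\frac n2>0 .
\]

Suppose that $N=0$, that $A$ is Lipschitz on $\R^n$, and that $A_\infty$ is
Lipschitz on the unit sphere. With $\alpha=\int v_0$, the main result of
\cite{GJR} (Theorem~1.3) states that
\begin{equation}\label{old}
 \|v(\tau)-\alpha\phi\|_{L^2(m)}\le Ce^{-\mu\tau}\|v_0\|_{L^2(m)}
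 \qquad\text{if}\quad 0<\mu<\tfrac12\min(a,\nu,\beta).
\end{equation}
Here $\beta\in(0,1]$ is an exponent for which the Green function of $H$ satisfies
\begin{equation}\label{Ggrad}
 |\nabla_xG(x,y)|\le C\bigl(|x-y|^{1-n}+|x|^{\beta-1}|x-y|^{2-n-\beta}\bigr).
\end{equation}
The proof uses a hierarchy of energy functionals; it is written out for $n=2,3$
and outlined for larger $n$. We know of no later improvement of \eqref{old}.
Our aim is to find the true rate.

Let $\Sigma$ be the set of all $\zeta\in\C$ for which the equation $Hh=0$ has a
nonzero solution $h\in H^1_{\rm loc}(\R^n)$ with $h(rx)=r^\zeta h(x)$ for all
$r>0$. Let $\cV$ be the space of all continuous complex-valued
$h\in H^1_{\rm loc}(\R^n)$ such that
\[
 Hh\ \text{is constant},\qquad h(0)=0,\qquad
 h(x)=\cO(|x|^{2+\epsilon})\ \text{ as }|x|\to\infty,\ \text{ for all }\epsilon>0 .
\]

\begin{prop}\label{Vprop}
The space $\cV$ is finite-dimensional and invariant under $E=x\cdot\nabla$.
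The eigenvalues of $E$ on $\cV$ are the number $2$ and the points
$\zeta\in\Sigma\setminus\{0\}$ with $\Re\zeta\le2$. They all have positive real
part.
\end{prop}

We denote by $\gamma\in(0,2]$ the smallest real part of these eigenvalues, and by
$j+1$ the size of the largest Jordan block of $E$ whose eigenvalue has real
part $\gamma$. Both numbers depend only on $A_\infty$. For $\kappa>0$ and
$\tau\ge0$ we define two rates:
\begin{equation}\label{rho}
 \begin{array}{c|ccc}
 &\kappa<\gamma&\kappa=\gamma&\kappa>\gamma\\ \hline
 \rule{0pt}{14pt}\rho_\kappa(\tau)&e^{-\kappa\tau/2}&(1+\tau)^{j+1/2}e^{-\gamma\tau/2}
   &(1+\tau)^je^{-\gamma\tau/2}\\[2pt]
 \hat\rho_\kappa(\tau)&e^{-\kappa\tau/2}&(1+\tau)^{j+1}e^{-\gamma\tau/2}
   &(1+\tau)^je^{-\gamma\tau/2}
 \end{array}
\end{equation}

\begin{thm}\label{main1}{\em (Convergence rate in the linear case)}\\
Assume \eqref{ell}, \eqref{rate}, $N=0$ and $m>n/2$. For all $v_0\in L^2(m)$
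and $\tau\ge0$, the solution of \eqref{veq} satisfies
\begin{equation}\label{upper}
 \|v(\tau)-\alpha\phi\|_{L^2(m)}\le C\Bigl(\rho_a(\tau)\,
 \|v_0-\alpha\phi\|_{L^2(m)}+\hat\rho_\nu(\tau)\,|\alpha|\Bigr),
 \qquad\alpha=\int v_0 .
\end{equation}
The constant $C$ depends only on $A_\infty,\lambda_1,\lambda_2,M,\nu,m$.
\end{thm}

Neither term can be improved, whatever the limiting matrix.

\begin{thm}\label{main2}{\em (Optimality)}\\
Let $N=0$, $m>n/2$, and let $A_\infty$ be any matrix as in \eqref{ell}.\\
{\rm a)} For every $A$ satisfying \eqref{ell}, \eqref{rate} there is $c>0$ such
that, for all large $\tau$,
\[
 \sup\Bigl\{\|v(\tau)\|_{L^2(m)}\ \Big|\ \|v_0\|_{L^2(m)}\le1,\ \int v_0=0\Bigr\}
 \ge c\,\rho_a(\tau).
\]
{\rm b)} For every $\nu\in(0,\gamma]$ there exist $c>0$ and a matrix $A$,
satisfying \eqref{ell}, \eqref{rate} for suitable $\lambda_1,\lambda_2,M$, such
that the solution with $v_0=\phi$ obeys
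$\|v(\tau)-\phi\|_{L^2}\ge c\,\hat\rho_\nu(\tau)$ for all large $\tau$.
If $A_\infty$ is Lipschitz on the unit sphere, $A$ can be taken Lipschitz on $\R^n$.
\end{thm}

If $\nu>\gamma$, then $\hat\rho_\nu\le C\rho_a$. Thus for all $A_\infty$, $m$ and
$\nu$, the best rate valid for all admissible matrices $A$ is exactly
$\rho_a+\hat\rho_\nu$.

\begin{rem}\label{compare}
We show in Section~\ref{sec6} that \eqref{Ggrad} holds for a given
$\beta\in(0,1]$ if and only if $\beta<\gamma$, or $\beta=\gamma$ and $j=0$.
So Theorem~\ref{main1} contains \eqref{old}. It reaches the endpoint, needs no
continuity of the coefficients, and gives a strictly larger exponent whenever
$\min(a,\nu,\gamma)>1$. For instance, the Meyers--Serrin matrix
$A_\infty=bI+(1-b)\,x\otimes x/|x|^2$, $b>0$, has
\begin{equation}\label{MS}
 \gamma=\min\Bigl(2,\ 1-\frac n2+\frac12\sqrt{(n-2)^2+4b(n-1)}\Bigr),\qquad j=0 .
\end{equation}
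For large $a,b,\nu$ the error is therefore $\cO(t^{-1})$, whereas \eqref{old}
never reaches $t^{-1/2}$. For $b<1$ the optimal $\beta$ is the number $\gamma$ in
\eqref{MS}, as conjectured in \cite[Remark~3.4]{GJR}.
\end{rem}

The role of $\gamma$ is explained by the spectrum of $L$, which we regard as the
generator of the semigroup defined by \eqref{veq} with $A=A_\infty$ and $N=0$.
This spectrum was found in \cite[Appendix~A]{GW} for $A_\infty=I$, and the
eigenvalues in a Gaussian space were computed in \cite{GJR} for the
Meyers--Serrin matrix. Below $\N=\{0,1,\dots\}$.

\begin{thm}\label{main3}{\em (Spectrum of the limiting operator)}\\
If $m>n/2$, the spectrum of $L$ in $L^2(m)$ is
\[
 \bigl\{z\in\C\,\big|\,\Re z\le-a/2\bigr\}\ \cup\
 \bigl\{-\zeta/2-k\,\big|\,\zeta\in\Sigma,\ k\in\N\bigr\}.
\]
Its points with $\Re z>-a/2$ are isolated eigenvalues of finite multiplicity.
\end{thm}

Examples in Section~\ref{ssec32} show that $j$ can be positive and that the
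isolated eigenvalues need not be real. The latter fact is an obstruction to the
symmetrization of $L$ discussed in \cite[Remark~3.10]{GJR}. As for the size of
$\gamma$, known H\"older estimates give $\gamma\ge\sqrt{\lambda_1/\lambda_2}$ if
$n=2$ \cite{PS}, and $\gamma\ge\exp(-C_n\sqrt{\lambda_2/\lambda_1})$ in general
\cite{BG}. Guerra \cite{Gu} recently proved that H\"older exponents can indeed be
exponentially small when $n\ge3$.

We finally turn to the semilinear equation. As in \cite{GJR}, we assume that
\begin{equation}\label{Nhyp}
 N\text{ is globally Lipschitz},\qquad|N(u)|\le C|u|^\sigma,\qquad
 \eta:=\tfrac n2(\sigma-1)-1>0 .
\end{equation}

\begin{thm}\label{main4}{\em (Convergence rate in the semilinear case)}\\
Assume \eqref{ell}, \eqref{rate}, \eqref{Nhyp} and $m>n/2$. There exist
$\epsilon_0,C>0$ with the following property. Let $v_0\in L^2(m)$, and suppose
either that $\|v_0\|_{L^1}\le\epsilon_0$, or that $uN(u)\le0$ for all $u\in\R$.
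Then there is $\alpha_*\in\R$ such that, for all $\tau\ge0$,
\[
 \|v(\tau)-\alpha_*\phi\|_{L^2(m)}\le C\bigl(\|v_0\|_{L^2(m)}+\|v_0\|_{L^2(m)}^\sigma
 \bigr)\bigl(\rho_a(\tau)+\hat\rho_\nu(\tau)+\hat\rho_{2\eta}(\tau)\bigr).
\]
\end{thm}

This improves \cite[Theorem~1.6]{GJR}. The exponent
$\frac12\min(a,\nu,\gamma,2\eta)$ is optimal, by Theorem~\ref{main2} and
Remark~\ref{etarem}. We do not claim that the power of $\tau$ is optimal when
$2\eta=\gamma$.

Our method converts the decay of $v-\alpha\phi$, by duality, into a question on
the behavior of caloric functions near the origin. Several ingredients are
adapted from other settings. Expansions in homogeneous solutions and logarithms
are classical near conical points with smooth cross-section \cite{Ko,KM}; here
we obtain them from compactness alone. That ancient solutions of polynomial
growth are polynomials in time was shown on manifolds in \cite{LZ,CM}. The
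passage from $A_\infty$ to $A$ is a Campanato-type iteration on large scales, in
the spirit of Avellaneda and Lin \cite{AL}. The lower bounds use conserved
quantities that replace the moments of the heat equation \cite{DuZ}.

Section~\ref{sec2} studies the limiting equation, and Section~\ref{sec3} the
operator $L$. Theorems~\ref{main1} and \ref{main2} are proved in
Section~\ref{sec4}, and Theorem~\ref{main4} in Section~\ref{sec5}. The Green
function, which our proofs do not use, is discussed in the appendix.

\section{The limiting diffusion equation}\label{sec2}

The main result of this section is that solutions of $\partial_tU+HU=0$ have at
the origin the modulus of continuity
\[
 \omega(r)=r^\gamma\bigl(1+\log(1/r)\bigr)^j,\qquad0<r\le1 .
\]
The rates \eqref{rho} arise from $\omega$. Indeed, for $R=e^{\tau/2}\ge2$, direct
integration gives
\begin{equation}\label{rhoint}
 \rho_\kappa(\tau)^2\asymp\int_1^Rr^{-2\kappa}\omega(r/R)^2\,\frac{{\rm d}r}r,
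 \qquad
 \hat\rho_\kappa(\tau)\asymp\int_1^Rr^{-\kappa}\omega(r/R)\,\frac{{\rm d}r}r .
\end{equation}
The integrals may be replaced by sums over a geometric progression and, for
large $R$, the lower limit may be replaced by any fixed $r_0\ge1$.

\subsection{Classical estimates}\label{ssec21}

Let $B_r=\{|x|<r\}$ and $Q_r=B_r\times(-r^2,0]$. A complex-valued weak solution of
$\partial_tU=\div(A\nabla U)$ is called \emph{$A$-caloric}, and $\osc U$ is the
diameter of its range. The facts recalled here hold for every symmetric
measurable $A$ with $\lambda_1I\le A\le\lambda_2I$, with constants independent of
the particular matrix. They apply in particular to $A_\infty$ and to all
dilates $A(R\,\cdot)$.

By the theorems of Nash and Moser \cite{Na,Mo} and Caccioppoli's inequality,
there is $\delta\in(0,1/2)$ such that any $A$-caloric function in $Q_R$ is
locally H\"older continuous with exponent $2\delta$ in the parabolic distance, and
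\begin{gather}
 \sup_{Q_{R/2}}|U|^2\le C\fint_{Q_R}|U|^2,\qquad
 \osc_{Q_r}U\le C(r/R)^{2\delta}\osc_{Q_R}U\quad(0<r\le R),\label{nash}\\
 \int_{Q_{R/2}}|\nabla U|^2\le CR^n\bigl(\osc_{Q_R}U\bigr)^2 .\label{cacc}
\end{gather}
We decrease $\delta$ so that $2\delta\le\nu$. We shall also need the bound
\begin{equation}\label{wcacc}
 \int_{Q_{R/2}}|x|^{-2\delta}|\nabla U|^2\le CR^{n-2\delta}\bigl(\osc_{Q_R}U\bigr)^2 .
\end{equation}
To see this, take $R=1$ and $r\le1/4$, and cover $B_r\times(-1/4,0]$ by
$\cO(r^{-2})$ time translates of $Q_r$. By \eqref{nash} and \eqref{cacc}, the
integral of $|\nabla U|^2$ over that set is at most
$Cr^{n-2+4\delta}(\osc_{Q_1}U)^2$. Multiplying by $r^{-2\delta}$ and summing over
dyadic $r$ gives \eqref{wcacc}.

Let $H_A=-\div(A\nabla\,\cdot\,)$. The kernel $\Gamma_A$ of $e^{-tH_A}$ is
symmetric, has unit integral, and satisfies Aronson's bounds \cite{Ar}
\begin{equation}\label{gauss}
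 C^{-1}t^{-n/2}e^{-C|x-y|^2/t}\le\Gamma_A(x,y,t)\le Ct^{-n/2}e^{-|x-y|^2/(Ct)} .
\end{equation}
Solutions of the Cauchy problem with polynomial growth are unique \cite{Ar}.
For any $p\in\R$, the bounds \eqref{gauss} and the energy inequality with weight
$\langle x\rangle^{2p}$ show that $U(t)=e^{-tH_A}g$ satisfies
\begin{equation}\label{weighted}
 \sup_{0\le t\le1}\|U(t)\|_{L^2(p)}+\|\nabla U\|_{L^2(0,1;L^2(p))}
 +\sup_{1/4\le t\le1}\|\langle x\rangle^pU(t)\|_{L^\infty}\le C\|g\|_{L^2(p)} .
\end{equation}

\subsection{Ancient solutions of polynomial growth}\label{ssec22}

Let $X$ be the space of continuous functions on $\overline{Q_1}$ that are
$A_\infty$-caloric in the interior. By \eqref{cacc} it is a Banach space for the
uniform norm. Since $A_\infty$ is homogeneous, the dilations
\[
 (D_rU)(x,t)=U(rx,r^2t),\qquad0<r\le1,
\]
act on $X$. They form a strongly continuous multiplicative semigroup of
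contractions, and $D_{1/2}$ is compact by the interior H\"older estimate. For
$d\ge0$, let $\cP_d$ be the space of $A_\infty$-caloric functions on
$\R^n\times(-\infty,0]$ such that $\sup_{Q_R}|U|=\cO(R^{d+\epsilon})$ as
$R\to\infty$, for all $\epsilon>0$.

\begin{lem}\label{riesz}
The space $\cP_d$ is finite-dimensional and embeds in $X$ by restriction. On
$\cP_d$ we have $D_r=r^E$, where $E$ is an endomorphism whose eigenvalues have
real part at most $d$. There exist $d'>d$ and a bounded projection $\Pi_d$ of $X$
onto $\cP_d$, commuting with all $D_r$, such that
\begin{equation}\label{taylor}
 \sup_{Q_r}|U-\Pi_dU|\le Cr^{d'}\|U\|_X,\qquad U\in X,\quad0<r\le1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi_d$ be the Riesz projection of $D_{1/2}$ for the eigenvalues of modulus
at least $2^{-d}$. It commutes with all $D_r$, and its range $F$ is
finite-dimensional. On its kernel the spectral radius of $D_{1/2}$ is less than
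$2^{-d'}$ for some $d'>d$, which gives \eqref{taylor}. On $F$ the continuous
semigroup $D_r$ has the form $r^E$, and the eigenvalues of $E$ have real part at
most $d$.

It remains to identify $F$ with $\cP_d$. If $U\in F$, the functions
$(R^EU)(x/R,t/R^2)$, defined on $Q_R$ for $R\ge1$, agree on their common domains
and extend $U$ to an element of $\cP_d$. Conversely, let $U\in\cP_d$. Writing
$U=D_{1/R}D_RU$ on $Q_1$, we get
$\|(1-\Pi_d)U\|_X\le CR^{-d'}R^{d+\epsilon}$ for all $R\ge1$. Hence the
restriction of $U$ lies in $F$. If this restriction vanishes, then $D_RU\in F$ is
annihilated by $D_{1/R}$, which is invertible on $F$. So $U=0$ on every $Q_R$.
\end{proof}

Let $\cE_\zeta$ be the generalized eigenspace of $E$ in $\bigcup_d\cP_d$ for the
eigenvalue $\zeta$, so that $\cP_d=\bigoplus_{\Re\zeta\le d}\cE_\zeta$. The
constants and the functions vanishing at $(0,0)$ form complementary invariant
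subspaces. On the second one, $\|D_r\|\le Cr^{2\delta}$ by \eqref{nash}. Therefore
\begin{equation}\label{bottom}
 \cE_0=\C,\qquad\cE_\zeta=\{0\}\quad\text{if }\zeta\ne0\text{ and }\Re\zeta<2\delta .
\end{equation}

\begin{lem}\label{dt}
The elements of $\cP_d$ are polynomials in $t$, and $\partial_t$ maps
$\cE_{\zeta+2}$ onto $\cE_\zeta$ for every $\zeta\in\C$. Moreover
$\cE_\zeta\ne\{0\}$ if and only if $\zeta\in\Sigma+2\N$.
\end{lem}

\begin{proof}
The translations $U\mapsto U(x,t-s)$, $s\ge0$, form a continuous semigroup on
the finite-dimensional space $\cP_d$. So $\partial_t$ is an endomorphism of
$\cP_d$. From $\partial_tD_r=r^2D_r\partial_t$ we get
$\partial_tE=(E+2)\partial_t$, hence $\partial_t\cE_{\zeta+2}\subset\cE_\zeta$. By
\eqref{bottom}, $\partial_t$ is nilpotent on $\cP_d$.

To prove surjectivity, let $0\ne P\in\cE_\zeta$ and $d=\Re\zeta+2$. Let
$f\in H^1_0(B_2)$ solve $-Hf=P(\cdot,0)$; it is continuous by De Giorgi's theorem.
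Then $V(x,t)=f(x)+\int_0^tP(x,s)\dd s$ belongs to $X$. The remainder
$W=V-\Pi_dV$ is a polynomial in $t$ and is $\cO(r^{d'})$ on $Q_r$. Markov's
inequality for polynomials on $[-r^2,0]$ gives
$\|D_r\partial_tW\|_X\le Cr^{d'-2}$. On the other hand
$\partial_tW=P-\partial_t\Pi_dV$ belongs to $\cP_{d-2}$, where
$\|D_r^{-1}\|=\cO(r^{2-d-\epsilon})$. Letting $r\to0$, we find $\partial_tW=0$.
Thus $P$ is the time derivative of the component of $\Pi_dV$ in $\cE_{\zeta+2}$.

Clearly $\cE_\zeta\ne\{0\}$ for $\zeta\in\Sigma$, hence for all
$\zeta\in\Sigma+2\N$. Conversely, let $EP=\zeta P$ with $P\ne0$. The last nonzero
derivative $\partial_t^kP$ is independent of time and homogeneous of degree
$\zeta-2k$, so $\zeta-2k\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Vprop}]
If $U\in\cP_2$, then $\partial_tU$ is constant by Lemma~\ref{dt} and
\eqref{bottom}. For $h\in\cV$ let $c(h)$ be the constant $-Hh$. The map
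$h\mapsto h+c(h)t$ is then an isomorphism from $\cV$ onto
$\{U\in\cP_2\,|\,U(0,0)=0\}$. It commutes with dilations, so it identifies
$x\cdot\nabla$ with $E$. The eigenvalues are given by Lemma~\ref{dt} and
\eqref{bottom}. Note that $\gamma\ge2\delta$.
\end{proof}

\subsection{Behavior near the origin}\label{ssec23}

\begin{cor}\label{osclim}
If $U$ is bounded and $A_\infty$-caloric in $Q_R$, then
$\osc_{Q_r}U\le C\omega(r/R)\osc_{Q_R}U$ for $0<r\le R$.
\end{cor}

\begin{proof}
We may assume that $R=2$, $r\le1$ and $U(0,0)=0$. By \eqref{taylor}, $\Pi_2U$
vanishes at $(0,0)$, so it corresponds to an element of $\cV$. On $\cV$ we have
$\|r^E\|\le C\omega(r)$, by the definition of $\gamma$ and $j$. The remainder
$U-\Pi_2U$ is controlled by \eqref{taylor}, where $d'>2\ge\gamma$.
\end{proof}

\begin{lem}\label{philem}
Let $p\ge0$, $0<r\le1$, $0\le\kappa<\gamma$ and $R=e^{\tau/2}\ge2$. Then
\[
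 \int_{B_r}|\nabla\phi|^2\le Cr^{n-2}\omega(r)^2,\qquad
 |y|^{-\kappa}\nabla\phi\in L^2(p),\qquad
 \|(1+R|y|)^{-\nu}\nabla\phi\|_{L^2(p)}\le C\rho_\nu(\tau).
\]
\end{lem}

\begin{proof}
By homogeneity,
\begin{equation}\label{Phi}
 \Phi(x,t):=\Gamma(x,0,1+t)=(1+t)^{-n/2}\phi\bigl(x/\sqrt{1+t}\bigr).
\end{equation}
So \eqref{gauss} and \eqref{weighted} give $\nabla\phi\in L^2(p)$. For $-1<t\le0$,
\eqref{Phi} also shows that $\int_{B_r}|\nabla\Phi(t)|^2\ge\int_{B_r}|\nabla\phi|^2$.
If $r\le1/4$, then \eqref{cacc} and Corollary~\ref{osclim} in $Q_{1/2}$ yield
$\int_{Q_r}|\nabla\Phi|^2\le Cr^n\omega(r)^2$. This proves the first bound. The
other two follow by summing over dyadic annuli, using $r^{n-2}\le1$ and
\eqref{rhoint}.
\end{proof}

\section{The limiting operator in self-similar variables}\label{sec3}

\subsection{Computation of the spectrum}\label{ssec31}

\begin{proof}[Proof of Theorem~\ref{main3}]
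With $R=e^{\tau/2}$, we have $e^{\tau L}f=R^n(e^{-(R^2-1)H}f)(R\,\cdot)$. We
identify the dual of $L^2(m)$ with $L^2(-m)$ through the bilinear pairing. For
$g\in L^2(-m)$ and $-1\le t\le0$, set $U_g(t)=e^{-(1+t)H}g$. By scaling, the
transposed semigroup is
\[
 S'(\tau)g=U_g(\cdot/R,-R^{-2}),\qquad\text{so that}\qquad
 U_{S'(\tau)g}=D_{1/R}U_g .
\]
Given $d\ge0$, let $P_g=2^E\Pi_dD_{1/2}U_g\in\cP_d$. By \eqref{weighted} and
\eqref{taylor},
\begin{equation}\label{Ug}
 \sup_{Q_r}|U_g-P_g|\le Cr^d\|g\|_{L^2(-m)},\qquad0<r\le1/2 .
\end{equation}

First take $d<a$. Then $\pi g=P_g(\cdot,-1)$ defines a bounded operator on
$L^2(-m)$, and $U_{\pi g}=P_g$ by uniqueness. So $\pi$ is a projection commuting
with $S'(\tau)$. Its range is isomorphic to $\cP_d$, and $S'(\tau)$ acts there as
$e^{-\tau E/2}$. Suppose that $\pi g=0$, $\|g\|_{L^2(-m)}\le1$ and $R\ge2$. Using
\eqref{Ug} for $|x|\le R/2$ and \eqref{weighted} for $|x|\ge R/2$, we obtain
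\[
 \|S'(\tau)g\|_{L^2(-m)}^2\le CR^{-2d}\int\langle x\rangle^{2d-2m}\dd x+CR^{-2a}
 \le Ce^{-d\tau}.
\]
Thus in the region $\Re z>-d/2$ the spectrum of $L$ consists of the eigenvalues
of $-E/2$ on $\cP_d$, with the same multiplicities. Letting $d\to a$ and using
Lemma~\ref{dt}, we obtain the assertion for $\Re z>-a/2$.

Next take any $d>a$. Choose $0\ne\psi\in L^2(B_1)$ such that
$\int\psi\,P(\cdot,0)=0$ for all $P\in\cP_d$. For $\tau\in\R$ let
$\Psi(\tau)=e^{-H}[R^n\psi(R\,\cdot)]$. Then $\Psi(\tau)\ne0$ and
$e^{sL}\Psi(\tau)=\Psi(\tau+s)$. For $\tau\le0$, \eqref{weighted} gives
$\|\Psi(\tau)\|_{L^2(m)}\le Ce^{-a\tau/2}$. For $\tau\ge0$ we have
$\|\Psi(\tau)\|_{L^2(m)}\le Ce^{-d\tau/2}$, by \eqref{Ug} and the identity
\[
 \int\Psi(\tau)\,g=\int\psi(x)\,(U_g-P_g)(x/R,0)\dd x .
\]
So $\hat\Psi(z)=\int_\R e^{-z\tau}\Psi(\tau)\dd\tau$ is holomorphic in the strip
$-d/2<\Re z<-a/2$, and $e^{sL}\hat\Psi(z)=e^{sz}\hat\Psi(z)$. The Laplace transform
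is injective, so the zeros of $\hat\Psi$ are isolated. The spectrum, being closed,
contains the closure of the strip. As $d$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Three examples}\label{ssec32}

A point has zero capacity, so a function in $H^1_{\rm loc}$ that solves $Hh=c$
outside the origin solves it on $\R^n$.

\smallskip\noindent{\bf 1.}
For the Meyers--Serrin matrix,
$-H=\partial_r^2+\frac{n-1}r\partial_r+\frac b{r^2}\Delta_{\mathbb S^{n-1}}$.
Expanding in spherical harmonics $Y_\ell$, we see that $\cV$ is spanned by $|x|^2$
and the functions $r^{\zeta_\ell}Y_\ell$ with $0<\zeta_\ell\le2$, where
$\zeta_\ell(\zeta_\ell+n-2)=b\ell(\ell+n-2)$. This gives \eqref{MS}.

\smallskip\noindent{\bf 2.}
Let $n=2$ and write $x=e^s(\cos\theta,\sin\theta)$. Given $b>0$ and a smooth
periodic function $f$, define $A_\infty$ by
$|x|^2A_\infty\nabla u\cdot\nabla u=b(\partial_su)^2+(\partial_\theta u+f(\theta)\partial_su)^2$.
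This matrix is homogeneous, uniformly elliptic and smooth outside the origin, and
\[
 -|x|^2H=b\,\partial_s^2+(\partial_\theta+f\partial_s)^2 .
\]
For $b=1$ and $f\equiv1$, separation of variables gives
$\Sigma=\{\ell(1\pm{\rm i})/2\,|\,\ell\in\N\}$. Hence $L$ has the nonreal isolated
eigenvalues $-(1\pm{\rm i})/4$ as soon as $a>1/2$.

\smallskip\noindent{\bf 3.}
In the same family take $b=1/4$ and $f=F'$, where $e^{2F}=2+\cos\theta$. In the
coordinates $(\xi,\theta)$ with $\xi=s-F(\theta)$, the equation $-Hh=c$ becomes
$\frac14\partial_\xi^2h+\partial_\theta^2h=c\,e^{2\xi}(2+\cos\theta)$. So $\cV$ is
spanned by $e^{2\xi\pm{\rm i}\theta}$ and $e^{2\xi}(2+\xi\cos\theta)$. Since
$E=\partial_\xi$, we find $\gamma=2$ and $j=1$.

\section{Convergence rates in the linear case}\label{sec4}

In this section $N=0$, and we write $\cB=A-A_\infty$.

\subsection{An oscillation estimate on large scales}\label{ssec41}

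We first show that, above the unit scale, Corollary~\ref{osclim} survives the
perturbation without any loss.

\begin{prop}\label{oscA}
If $U$ is bounded and $A$-caloric in $Q_R$, then
$\osc_{Q_r}U\le C\omega(r/R)\osc_{Q_R}U$ for $1\le r\le R$.
\end{prop}

\begin{proof}
Let $r_i=2^{-i}R$, $Q^i=Q_{r_i}$ and $o_i=\osc_{Q^i}U$. Let $Z_i$ solve
$\partial_tZ_i+HZ_i=\div(\cB\nabla U)$ in $Q^{i+1}$, with zero data on the parabolic
boundary. The energy and Poincar\'e inequalities give
$\|Z_i\|_{L^2(Q^{i+1})}\le Cr_i\|\cB\nabla U\|_{L^2(Q^{i+1})}$. Since
$\|\cB(x)\|\le M|x|^{-\delta}$, we deduce from \eqref{wcacc} that
\begin{equation}\label{Zi}
 \Bigl(\fint_{Q^{i+1}}|Z_i|^2\Bigr)^{1/2}\le Cr_i^{-\delta}o_i .
\end{equation}
The function $V_i=U-Z_i$ is $A_\infty$-caloric in $Q^{i+1}$. By \eqref{nash} and
\eqref{Zi},
\[
 \osc_{Q^2}V_0\le Co_0,\qquad
 \sup_{Q^{i+2}}|V_i-V_{i-1}|\le C\bigl(r_i^{-\delta}o_i+r_{i-1}^{-\delta}o_{i-1}\bigr).
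\]
Applying Corollary~\ref{osclim} to each term of
$V_k=V_0+\sum_{i=1}^k(V_i-V_{i-1})$, we get
\begin{equation}\label{Vk}
 \osc_{Q^{k+2}}V_k\le C\omega(2^{-k})\,o_0+C\sum_{i=0}^k\omega(2^{i-k})\,r_i^{-\delta}o_i .
\end{equation}
Now apply the first estimate in \eqref{nash} to $U-V_k(0,0)=Z_k+V_k-V_k(0,0)$ in
$Q^{k+2}$. It shows that $o_{k+3}$ is also bounded by the right-hand side of
\eqref{Vk}, with a larger constant.

Set $y_k=\max_{i\le k}o_i/\omega(2^{-i})$. We have
$\omega(2^{i-k})\omega(2^{-i})\le(1+k-i)^j\omega(2^{-k})$ and $r_i=2^{k-i}r_k$.
Since $\sum_l(1+l)^j2^{-\delta l}<\infty$, there is $C_1\ge1$ such that
\[
 y_2\le C_1o_0,\qquad
 \frac{o_{k+3}}{\omega(2^{-k-3})}\le C_1o_0+C_1r_k^{-\delta}y_k .
\]
Let $r_*=(2C_1)^{1/\delta}$. By induction, $y_{k+3}\le2C_1o_0$ as long as
$r_k\ge r_*$. This proves the claim for $r\ge r_*$. For $1\le r\le r_*$ it suffices
to enlarge $r$ to $\min(r_*,R)$.
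\end{proof}

\subsection{The dual problem}\label{ssec42}

For $\tau\le2$, estimate \eqref{upper} follows from \eqref{weighted}. We thus fix
$\tau\ge2$ and set $R=e^{\tau/2}$, $T=R^2-1$ and $w_0=v_0-\alpha\phi$. Given
$g\in L^2(-m)$, let
\begin{equation}\label{Udef}
 U(t)=e^{-tH_A}\bigl[g(\cdot/R)\bigr].
\end{equation}
Since $\Gamma_A$ is symmetric, $\int v(\tau)g=\int u(T)U(0)=\int v_0\,U(T)$. With
$\Phi$ as in \eqref{Phi}, we also have $\int\phi g=\int\Phi(T)U(0)$ and
\[
 \frac{\rm d}{{\rm d}t}\int\Phi(t)\,U(T-t)\dd x=\int\cB\nabla\Phi(t)\cdot\nabla U(T-t)\dd x .
\]
This computation is justified by \eqref{weighted}, applied with opposite weights
to $\Phi$ and $U$. Altogether,
\begin{equation}\label{dual}
 \int\bigl(v(\tau)-\alpha\phi\bigr)g=\int w_0\,U(T)+\alpha J,\qquad
 J=-\int_0^T\!\!\int\cB\nabla\Phi(t)\cdot\nabla U(T-t)\dd x\dd t .
\end{equation}

Assume now that $\|g\|_{L^2(-m)}\le1$, and let $U_*=U(0,R^2)$. The function
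$U(Rx,R^2t)$ satisfies \eqref{weighted} with $p=-m$. We combine this with
Proposition~\ref{oscA} in $B_{R/2}\times(3R^2/4,R^2]$. For $R^2/4\le t\le R^2$ and
$r=\max(1,|x|,\sqrt{R^2-t})$, the result is
\begin{equation}\label{point}
 |U(x,t)-U_*|\le\begin{cases}C\omega(r/R)&\text{if }r\le R,\\
 C(r/R)^m&\text{if }r\ge R.\end{cases}
\end{equation}
Using \eqref{point} for $|x|\le R$ and the $L^2$ bound in \eqref{weighted} for
$|x|\ge R$, we find
\[
 \|U(T)-U_*\|_{L^2(-m)}^2\le C\int_1^Rr^{-2a}\omega(r/R)^2\,\frac{{\rm d}r}r+CR^{-2a}
 \le C\rho_a(\tau)^2 .
\]
As $w_0$ has zero mean, it follows that
\begin{equation}\label{first}
 \Bigl|\int w_0\,U(T)\Bigr|\le C\rho_a(\tau)\|w_0\|_{L^2(m)} .
\end{equation}

\subsection{End of the proof of Theorem~\ref{main1}}\label{ssec43}

It remains to show that $|J|\le C\hat\rho_\nu(\tau)$. Since $\hat\rho_\nu$ is the
same for all $\nu>\gamma$, we may assume that $\nu<\gamma+\delta$. With
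$W(y,s)=U(e^{s/2}y,R^2-e^s)$, the substitution $t=e^s-1$, $x=e^{s/2}y$ gives
\[
 J=-\int_0^\tau\!\!\int\cB(e^{s/2}y)\nabla\phi(y)\cdot\nabla W(y,s)\dd y\dd s .
\]
Let $i$ be an integer with $0\le i\le\tau-2$, and let $\ell=e^{i/2}$. The function
$\tilde U(x,t)=U(\ell x,R^2+\ell^2t)-U_*$ is caloric for the matrix $A(\ell\,\cdot)$.
As $R^2-4\ell^2\ge R^2/4$ and $\gamma\le2$, estimate \eqref{point} implies
\[
 |\tilde U(x,t)|\le C\omega(\ell/R)\,\langle x\rangle^{m+2},\qquad-4\le t\le0 .
\]
We cover $\R^n\times[-e,-1]$ by translates of $Q_{1/2}$, and use \eqref{wcacc} near
$x=0$ and \eqref{cacc} elsewhere. With $p=m+n+2$, this gives the first of the
two bounds
\[
 \int_i^{i+1}\bigl\||y|^{-\delta}\nabla W(s)\bigr\|_{L^2(-p)}^2\dd s\le C\omega(e^{i/2}/R)^2,
 \qquad\int_{\tau-2}^\tau\|\nabla W(s)\|_{L^2(-m)}^2\dd s\le C .
\]
The second one is the gradient bound in \eqref{weighted}. By the Cauchy--Schwarz
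inequality,
\begin{equation}\label{Jsum}
\begin{split}
 |J|\le{}&C\sum_{0\le i\le\tau-2}\omega(e^{i/2}/R)\,\sup_{s\ge i}
 \bigl\||y|^\delta\cB(e^{s/2}y)\nabla\phi\bigr\|_{L^2(p)}\\
 &+C\sup_{s\ge\tau-2}\bigl\|\cB(e^{s/2}y)\nabla\phi\bigr\|_{L^2(m)} .
\end{split}
\end{equation}
We apply Lemma~\ref{philem} with $\kappa=\nu-\delta<\gamma$. The supremum inside the
sum is at most $Ce^{-\nu i/2}$, and the last term is at most
$C\rho_\nu(\tau)\le C\hat\rho_\nu(\tau)$. So $|J|\le C\hat\rho_\nu(\tau)$ by
\eqref{rhoint}. Together with \eqref{dual} and \eqref{first}, this proves
\eqref{upper}. \qed

\begin{rem}
Suppose that, instead of \eqref{rate}, we only know that $A(rx)\to A_\infty(x)$ as
$r\to\infty$ for almost every $x$. We can then use \eqref{nash} in place of
Proposition~\ref{oscA}, which replaces $\omega(r)$ by $r^{2\delta}$ in
\eqref{point} and \eqref{Jsum}. The norms in \eqref{Jsum} tend to zero as
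$s\to\infty$ by dominated convergence. Hence we still have
$\|v(\tau)-\alpha\phi\|_{L^2(m)}\to0$, uniformly for $\|v_0\|_{L^2(m)}\le1$.
\end{rem}

\subsection{Corrected moments}\label{ssec44}

For the lower bounds we need explicit solutions of the dual problem. Choose an
eigenvalue $\zeta$ with $\Re\zeta=\gamma$ and a Jordan chain $h_0,\dots,h_j$ of $E$ in
$\cV$, real-valued if $\zeta$ is real. Thus
\begin{equation}\label{chain}
 h_q(rx)=r^\zeta\sum_{l=0}^q\frac{(\log r)^l}{l!}\,h_{q-l}(x),\qquad r>0,\quad0\le q\le j .
\end{equation}
We use the notation $\|z\|_r^2=\fint_{B_r}\bigl(|z|^2+r^2|\nabla z|^2\bigr)$.

\begin{lem}\label{corr}
For $0\le q\le j$ there is $z_q\in H^1_{\rm loc}(\R^n)$ such that
$H_A(h_q+z_q)=Hh_q$ and $\|z_q\|_r\le Cr^{\gamma-\delta}$ for all $r\ge1$.
\end{lem}

\begin{proof}
Let $\vartheta=n/2-1+\gamma-\delta>0$. Write $\cB\nabla h_q=\sum_{i\ge0}F_i$, where
$F_0$ is supported in $B_1$ and $F_i$ in $B_{2^i}\setminus B_{2^{i-1}}$. By
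\eqref{chain}, \eqref{rate} and $\nu\ge2\delta$, we have
$\|F_i\|_{L^2}\le C2^{i\vartheta}$. The Lax--Milgram lemma provides $f_i$ with
$H_Af_i=\div F_i$, $\int_{B_1}f_i=0$ and $\|\nabla f_i\|_{L^2(\R^n)}\le C2^{i\vartheta}$.

Fix $r\ge1$. The indices with $2^i\le16r$ contribute at most $Cr^\vartheta$ to
$\sum_i\|\nabla f_i\|_{L^2(B_r)}$. If $2^i>16r$, we use that $H_Af_i=0$ in
$B_{2^{i-1}}$. Poincar\'e's inequality and \eqref{nash} bound the oscillation of
$f_i$ on $B_{2^{i-2}}$ by $C2^{i(\gamma-\delta)}$. Then Proposition~\ref{oscA} and
\eqref{cacc} give
\[
 \|\nabla f_i\|_{L^2(B_r)}\le Cr^{n/2-1}\omega(2^{-i}r)\,2^{i(\gamma-\delta)}
 =Cr^\vartheta(2^{-i}r)^\delta\bigl(1+\log(2^i/r)\bigr)^j .
\]
So $z_q=\sum_if_i$ converges in $H^1_{\rm loc}$, solves the required equation, and
satisfies $\|\nabla z_q\|_{L^2(B_r)}\le Cr^\vartheta$. Since $\gamma>\delta$, the bound
on $z_q$ itself follows from Poincar\'e's inequality on dyadic balls.
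\end{proof}

Given $q$ and $R\ge e$, we define
\[
 h^R=h_q(\cdot/R),\qquad z^R=R^{-\zeta}\sum_{l=0}^q\frac{(-\log R)^l}{l!}\,z_{q-l},
 \qquad k^R=h^R+z^R,\qquad g_R=k^R(R\,\cdot).
\]
By \eqref{chain}, $c_R=-H_Ak^R$ is a constant. So the function \eqref{Udef}
associated with $g=g_R$ is $k^R+c_Rt$, by uniqueness. Moreover
\begin{equation}\label{zR}
 \|z^R\|_r\le Cr^{\gamma-\delta}R^{-\gamma}(\log R)^q,\qquad r\ge1 .
\end{equation}
In particular $\fint_{B_r}|g_R|^2\le Cr^6$ for $r\ge1$. Setting $m_1=n/2+4$, we thus
have, for $\Lambda\ge1$ and uniformly in $R$,
\begin{equation}\label{gR}
 \|g_R\|_{L^2(B_\Lambda)}\le C_\Lambda,\qquad
 \|g_R\mathbf 1_{\{|y|\ge\Lambda\}}\|_{L^2(-m_1)}\le C/\Lambda .
\end{equation}

\subsection{Proof of Theorem~\ref{main2}}\label{ssec45}

\noindent{\bf Part a).}
A real operator between Hilbert spaces has the same norm as its
complexification. By \eqref{dual}, it is therefore enough to find $g$, bounded in
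$L^2(-m)$ uniformly in $R$, such that
\begin{equation}\label{goal}
 \inf_{z\in\C}\|U(T)-z\|_{L^2(-m)}\ge c\,\rho_a(\tau).
\end{equation}
We take $q=j$ and $g=g_R\mathbf 1_{B_\Lambda}$. Then $U=k^R+c_Rt-U'$, where $U'$ is
associated with $g_R-g$. By \eqref{gR} and \eqref{point}, used with $m_1$ in place of
$m$, the oscillation of $U'(T)$ on $B_r$ is at most $C\Lambda^{-1}\omega(r/R)$ for
$1\le r\le R$.

Let $[f]_r^2=\inf_{z\in\C}\fint_{B_r}|f-z|^2$. An element of $\cV$ that is constant on
$B_1$ vanishes identically by Lemma~\ref{riesz}, so $[\,\cdot\,]_1$ is a norm on $\cV$.
As $h_0,\dots,h_j$ are linearly independent, \eqref{chain} gives
$[h^R]_r=[(r/R)^Eh_j]_1\ge c_0\,\omega(r/R)$ with $c_0>0$. Using \eqref{zR} and
$\log R\le(1+\log r)(1+\log(R/r))$, we arrive at
\[
 [U(T)]_r\ge\bigl(c_0-Cr^{-\delta}(1+\log r)^j-C/\Lambda\bigr)\,\omega(r/R),
 \qquad1\le r\le R .
\]
Fix $\Lambda$ and $r_0$ so that the first factor exceeds $c_0/2$ for $r\ge r_0$. Since
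\[
 \|U(T)-z\|_{L^2(-m)}^2\ge c\sum_{r=1,2,4,\dots}r^{-2a}\,[U(T)]_r^2,
\]
estimate \eqref{goal} follows from \eqref{rhoint} for large $R$.

\medskip\noindent{\bf Part b).}
Let $f(x)=|x|^{-\gamma}\Re(\zeta h_0(x))$. This function is bounded, not identically
zero, and satisfies $f(Kx)=f(x)$ for some $K>1$. For a small fixed $\epsilon>0$, let
$A$ be any uniformly elliptic symmetric matrix such that
\[
 A(x)=A_\infty(x)+\epsilon\,|x|^{-\nu}f(x)\,\frac{x\otimes x}{|x|^2},\qquad|x|\ge1 .
\]
If $A_\infty$ is Lipschitz on the sphere, then $h_0$ is $C^1$ outside the origin, and
$A$ can be chosen Lipschitz on $\R^n$.

We take $q=0$ if $\nu<\gamma$, and $q=j$ if $\nu=\gamma$. We apply \eqref{dual} with
$v_0=\phi$, $g=g_R$ and the weight $m_1$, so that $\nabla U=\nabla k^R$ does not depend
on time. By \eqref{Phi}, $x\cdot\nabla\Phi=-(n-2)\Phi-2\partial_t\bigl((1+t)\Phi\bigr)$.
Hence
\[
 -\int_0^Tx\cdot\nabla\Phi\dd t=G_R-2\phi,\qquad
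 G_R:=(n-2)\int_0^T\Phi(t)\dd t+2R^2\Phi(T).
\]
The Gaussian bounds \eqref{gauss} show that
\begin{equation}\label{GR}
 0<G_R\le C|x|^{2-n}e^{-c|x|^2/R^2}\quad(|x|\ge1),\qquad
 G_R\ge c|x|^{2-n}\quad(1\le|x|\le R).
\end{equation}
By Lemma~\ref{philem},
$\|\nabla\Phi(t)\|_{L^2(B_1)}\le C(1+t)^{-n/2}\omega((1+t)^{-1/2})$, which is integrable
in time. So the ball $B_1$ contributes $\cO(R^{-\gamma}(\log R)^q)$ to $J$, and the same
is true of the term $2\phi$. By \eqref{zR} and \eqref{GR}, the remaining contribution
of $z^R$ is at most
\[
 CR^{-\gamma}(\log R)^q\sum_{r=1,2,4,\dots}r^{\gamma-\nu-\delta}e^{-cr^2/R^2}.
\]
With our choice of $q$, all these terms are $o(\hat\rho_\nu(\tau))$. Therefore
\[
 J=\epsilon\int_{|x|\ge1}|x|^{-\nu-2}f\,G_R\;x\cdot\nabla h^R\dd x+o(\hat\rho_\nu(\tau)).
\]
Next, \eqref{chain} gives
\[
 R^\zeta\,x\cdot\nabla h^R(x)=\frac{(\log(|x|/R))^q}{q!}\,\zeta h_0(x)
 +\cO\Bigl(|x|^\gamma\bigl(1+|\log(|x|/R)|\bigr)^{q-1}\Bigr),
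\]
with no remainder if $q=0$. If $q\ge1$, then $\nu=\gamma$ and the remainder contributes
$\cO((\log R)^j)$ to $R^\zeta J$. In all cases,
\[
 (-1)^q\Re(R^\zeta J)=\frac\epsilon{q!}\int_{|x|\ge1}|x|^{\gamma-\nu-2}f^2\,G_R\,
 \Bigl(\log\frac R{|x|}\Bigr)^q\dd x+o\bigl(R^\gamma\hat\rho_\nu(\tau)\bigr).
\]
The integral over $|x|\ge R$ is nonnegative if $\nu<\gamma$, and bounded if
$\nu=\gamma$. By \eqref{GR} and the relation $f(Kx)=f(x)$, the integral over
$1\le|x|\le R$ is at least $cR^{\gamma-\nu}$ if $\nu<\gamma$, and at least
$c(\log R)^{j+1}$ if $\nu=\gamma$. Thus $|J|\ge c\hat\rho_\nu(\tau)$ for large $\tau$.

Finally $J=\int(v(\tau)-\phi)g_R$. Using \eqref{gR} and Theorem~\ref{main1} in
$L^2(m_1)$, we get
\[
 c\hat\rho_\nu(\tau)\le C_\Lambda\|v(\tau)-\phi\|_{L^2(B_\Lambda)}
 +C\Lambda^{-1}\hat\rho_\nu(\tau).
\]
Taking $\Lambda$ large concludes the proof. \qed

\section{Convergence rates in the semilinear case}\label{sec5}

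We now prove Theorem~\ref{main4}. As $N$ is globally Lipschitz, \eqref{eq} has a unique
global mild solution in $C^0([0,\infty),L^2(m))$. We write $\|v_0\|$ for the norm in
$L^2(m)$.

\medskip\noindent{\bf Step 1.} ({\em Comparison with the linear flow})
Write $N(u)=Vu$, where $|V|\le C_0\min(1,|u|^{\sigma-1})$. The function $e^{C_0t}u$ solves
a linear equation with potential $V+C_0$, which takes values in
$[0,C_0+\|V_+(t)\|_{L^\infty}]$. Iterating Duhamel's formula and using the positivity of
$\Gamma_A$, we obtain
\[
 |u(t)|\le e^{\Theta(t)}e^{-tH_A}|v_0|,\qquad\Theta(t)=\int_0^t\|V_+(s)\|_{L^\infty}\dd s .
\]
If $uN(u)\le0$, then $\Theta=0$. In general, \eqref{gauss} gives
\[
 \Theta(t)\le C_0+C\bigl(e^{\Theta(t)}\|v_0\|_{L^1}\bigr)^{\sigma-1}\int_1^\infty s^{-1-\eta}\dd s .
\]
By continuity, $\Theta\le C_0+1$ for all times if $\epsilon_0$ is small. In both cases
$|u(t)|\le Ce^{-tH_A}|v_0|$.

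\medskip\noindent{\bf Step 2.} ({\em Bounds on the nonlinear term})
For $s\ge1$ and $R=e^{s/2}$, Step~1 and \eqref{gauss} yield
\[
 |v(y,s)|\le C\int e^{-|y-y'|^2/C}R^n|v_0(Ry')|\dd y' .
\]
The function $R^nv_0(R\,\cdot)$ has norm at most $C\|v_0\|$ in $L^1(B_1)$. Its restriction
to $|y'|\ge1$ has norm at most $CR^{-a}\|v_0\|$ in $L^2(m)$. So
$\langle y\rangle^mv(s)$ is bounded by $C\|v_0\|$ in $L^2\cap L^\infty$. Consequently
$F(s)=\cN(s,v(s))$ satisfies
\begin{equation}\label{Fbound}
 \|F(s)\|_{L^2(m)}\le C\|v_0\|\quad(s\le1),\qquad
 \|F(s)\|_{L^2(\sigma m)}\le Ce^{-\eta s}\|v_0\|^\sigma\quad(s\ge1).
\end{equation}

\noindent{\bf Step 3.} ({\em Duhamel's formula})
Let $S(\tau,s)$ be the evolution operator of the linear part of \eqref{veq}, and let
$Pf=\phi\int f$. The operator $S(\tau,s)$ is the linear flow over a time $\tau-s$ for the
matrix $A(e^{s/2}\cdot)$, which satisfies \eqref{ell}, \eqref{rate} with the same
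constants. We decompose
\[
 (S(\tau,s)-P)f=S(\tau,s)\bigl(f-S(s,0)Pf\bigr)+(S(\tau,0)-P)Pf .
\]
The function $f-S(s,0)Pf$ has zero mean. So for $m'\ge m$ and $a'=m'-n/2$,
Theorem~\ref{main1} gives
\begin{equation}\label{Sts}
 \|(S(\tau,s)-P)f\|_{L^2(m)}\le C\bigl(\rho_{a'}(\tau-s)+\hat\rho_\nu(\tau)\bigr)\|f\|_{L^2(m')} .
\end{equation}
With $\alpha_*=\int v_0+\int_0^\infty\!\int F(s)\dd y\dd s$, we have
\[
 v(\tau)-\alpha_*\phi=(S(\tau,0)-P)v_0+\int_0^\tau(S(\tau,s)-P)F(s)\dd s
 -\int_\tau^\infty PF(s)\dd s .
\]
The first term and the part $s\le1$ of the second are estimated by \eqref{Sts} with
$m'=m$. The last term is controlled by \eqref{Fbound}, because
$e^{-\eta\tau}\le\hat\rho_{2\eta}(\tau)$. For the part $s\ge1$ of the second term, choose
$m'\in(m,\sigma m]$ with $a'\notin\{\gamma,2\eta\}$. In view of \eqref{Fbound} and
\eqref{Sts}, it suffices to check that
\[
 \int_0^\tau e^{-\eta s}\rho_{a'}(\tau-s)\dd s\le C\bigl(\rho_a(\tau)+\hat\rho_{2\eta}(\tau)\bigr).
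\]
If $a'>\gamma$, the integral is at most $C\hat\rho_{2\eta}(\tau)$ by \eqref{rhoint}. If
$a'<\gamma$, it is at most $C(e^{-\eta\tau}+e^{-a'\tau/2})$. This proves
Theorem~\ref{main4}. \qed

\begin{rem}\label{etarem}
Let $N(u)=-\min(1,|u|^{\sigma-1})u$ and $v_0\ge0$, $v_0\ne0$. Then $u\ge0$, and
$\|V(t)\|_{L^\infty}$ is integrable, so that $\alpha_*>0$. For large $\tau$ we have $u\le1$,
hence
\[
 \int v(\tau)\dd y-\alpha_*=\int_\tau^\infty e^{-\eta s}\int v(s)^\sigma\dd y\dd s\ge ce^{-\eta\tau}.
\]
The exponent $\eta$ therefore cannot be improved, for any matrix $A$.
\end{rem}

\section{Appendix: the exponent of the Green function}\label{sec6}

We justify here the claims of Remark~\ref{compare}. Let $G$ be the Green function of $H$,
as defined in \cite[Sections~2.3 and 2.4]{GJR}.

\begin{prop}
Let $A_\infty$ be Lipschitz on the unit sphere, and let $\beta\in(0,1]$. Then
\eqref{Ggrad} holds if and only if $\omega(r)=\cO(r^\beta)$ as $r\to0$. In that case we
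also have
\begin{equation}\label{Ghol}
 |G(x_1,y)-G(x_2,y)|\le C|x_1-x_2|^\beta\bigl(|x_1-y|^{2-n-\beta}+|x_2-y|^{2-n-\beta}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{Ggrad}. Let $h\in\cV$, and let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $B_1$.
Since $h$ is $C^1$ outside the origin, $f=H(\chi h)$ is bounded, with compact support and
zero mean, and $\chi h=\int G(\cdot,y)f(y)\dd y$. By \eqref{Ggrad},
$|\nabla h|\le C|x|^{\beta-1}$ in $B_1$, so $|h|\le C|x|^\beta$ there. Taking $h=h_j$ and
using \eqref{chain}, we get $\omega(r)=\cO(r^\beta)$.

For the converse we use two facts from \cite[Propositions~2.4, 2.6 and Lemma~2.5]{GJR}.
First, with $d=|x-y|/2$, the oscillation of $G(\cdot,y)$ on the ball $B(x,d)$ is at most
$Cd^{2-n}$. Second, if $Hw=0$ in $B(x,r)$ with $r\le|x|/2$, then
$|\nabla w(x)|\le Cr^{-1}\osc_{B(x,r)}w$. If $|x|\ge d/4$, we take $r=d/8$ and obtain
$|\nabla_xG|\le Cd^{1-n}$. Otherwise
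$B(x,|x|/2)\subset B_{2|x|}\subset B_{d/2}\subset B(x,d)$, and Corollary~\ref{osclim} gives
$|\nabla_xG|\le C|x|^{-1}(|x|/d)^\beta d^{2-n}$. This proves \eqref{Ggrad}.

If $|x_1-x_2|\le\frac12\max_i|x_i-y|$, we obtain \eqref{Ghol} by integrating \eqref{Ggrad}
along the segment $[x_1,x_2]$, on which the integral of $|x|^{\beta-1}$ is at most
$C|x_1-x_2|^\beta$. In the remaining region we may assume $|x_1-x_2|=1$ by homogeneity. As
in \cite{GJR}, estimate \eqref{Ghol} then follows from the pointwise bounds
$|G|\le C|x-y|^{2-n}$ for $n\ge3$ and $|G|\le C(1+|\log|x-y||)$ for $n=2$.
\end{proof}

\end{document}
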